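\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,natbib,times}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assu}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\ic}{\mathbf{i}}
\allowdisplaybreaks

\begin{document}

\title{Forecasting high-dimensional linear time series\\ within twice the minimax regret}
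\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article studies the prediction of $p$-dimensional linear processes whose coefficient matrices have a common but unknown eigenbasis. For Gaussian innovations, the minimax forecaster under logarithmic loss is an integral over the orthogonal or unitary group that involves many noncommuting matrices. It is shown that a convex program, solvable in polynomial time, yields forecasts whose regret is at most twice the minimax regret. This holds for every dimension $p$, every sample size $n$ and every choice of the component spectra. Unknown eigenvalues cost an additional $O(p\log n)$, against a minimax regret of order at least $p^2$ in the usual asymptotic regimes. No forecaster built from polynomials in the sample autocovariance matrices can guarantee a constant smaller than two, even if the limit of $p/n$ is required to be arbitrarily small. The proof rests on a Brascamp--Lieb inequality whose frame may depend on the point of integration. Non-Gaussian innovations and noncommuting coefficients are also treated.
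\end{abstract}

\section{Introduction}
\label{sec:intro}

This article is about predicting the linear process
\begin{equation}\label{eq:lp}
X_t=\sum_{\ell=0}^\infty \mathbf{A}_\ell Z_{t-\ell},\qquad t\in\mathbb{Z},
\end{equation}
when its $p\times p$ coefficient matrices are Hermitian and simultaneously diagonalizable, and $p$ is not negligible compared to the sample size $n$. For this model, \citet{LAP} and \citet{WAP} found the limiting spectral distributions of the symmetrized sample autocovariance matrices, for $p/n\to c>0$ and for $p/n\to0$, respectively. The latter authors name three purposes of such results: inference on parameters, model diagnostics and prediction. Spectral distributions do not suffice for these purposes, since they do not depend on the common eigenbasis. The eigenbasis accounts for nearly all of the roughly $p^2$ parameters of the model. The question addressed here is how well one can predict without knowing it, using a procedure that can actually be computed.

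Later work on the model has mostly concerned eigenvalues. \citet{BB} removed the commutativity assumption from the limit theory. \citet{NAP} estimate the joint spectral distribution of the coefficients consistently. They also propose an estimator of the spectral density matrix, which takes its eigenbasis from a single weighted periodogram and is conditional on that basis being adequate. Estimating the basis is the problem of second-order blind source separation \citep{SOBI}. Sharp high-dimensional results on optimal estimation are available when one Hermitian matrix is sufficient, because the best equivariant procedure then only shrinks eigenvalues; see \citet{LP} and \citet{MKMZ}. For a time series there is one sample autocovariance matrix for each lag, and these do not commute. The best equivariant procedure becomes a multi-matrix version of the Harish-Chandra--Itzykson--Zuber integral, for which neither a formula nor an efficient algorithm seems to be known. The classical theory of logarithmic regret \citep{Ris,CB} keeps $p$ fixed.

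The main contribution is a polynomial-time forecaster whose regret is at most twice the minimax regret. The comparison is made separately for each process, with a competitor that knows all eigenvalues and has unlimited computing power. It is not asymptotic and requires no separation of the eigenvalues. No guarantee of this kind appears to have been known, with any constant. A second result shows that the constant two is a real barrier for methods based on polynomials in the sample autocovariance matrices. In particular, the optimality of eigenvalue shrinkage has no counterpart among these methods for time series. Whether some other polynomial-time method has a constant below two is left open.

The main tool, Lemma~\ref{lem:BL}, strengthens the geometric Brascamp--Lieb inequality of \citet{Ball}, for Gaussian marginals, by moving a supremum over frames inside the integral. The use of heat flow for such inequalities is due to \citet{CLL} and \citet{BCCT}. See also \citet{BH}, \citet{Leh} and, for continuous frames, \citet{Li}; in these works the frame is fixed. The factor two comes from an inequality of \citet{BCLM} for the columns of a Haar matrix. The convex program resembles the capacity of \citet{Gur}, and building forecasters from relaxations is a general strategy in online learning \citep{RSS}. The lower bound adapts the Jensen argument of \citet{SW} to free probability. Its example is modeled on the negatively spiked Wishart problem of \citet{BKW}.

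The article is organized as follows. Section~\ref{sec:main} states the results and explains the idea. Sections~\ref{sec:ex} and~\ref{sec:app} contain examples and applications. The proofs are given in Sections~\ref{sec:p1}--\ref{sec:p4}, and four auxiliary lemmas are collected in the Appendix.

\section{Main results}
\label{sec:main}

\subsection{Assumptions}

Let $p\ge2$. The data take values in $\mF=\mathbb{R}$ or $\mF=\mathbb{C}$, with $\beta=1$ or $\beta=2$, respectively. Let $\mG$ be the corresponding orthogonal or unitary group, with Haar probability measure $dU$. Let $\sigma$ be the uniform distribution on the unit sphere $\mS$ of $\mF^p$. The columns of $U\in\mG$ are denoted by $u_1,\ldots,u_p$, and $\X_t=[X_1:\cdots:X_t]$. Complex Gaussian vectors are always circular.

\begin{assu}\label{assu:1}
Suppose that
\begin{itemize}
\item[{\bf A1}] for an unknown $U\in\mG$, the rows $u_1^*\X_n,\ldots,u_p^*\X_n$ are independent centered Gaussian vectors with real positive definite covariance matrices $T_1,\ldots,T_p$.
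\end{itemize}
\end{assu}

\noindent If the innovations in \eqref{eq:lp} are standard Gaussian and $U^*\mathbf{A}_\ell U$ is real and diagonal for all $\ell$, then {\bf A1} holds with Toeplitz matrices $T_j$, provided that no row vanishes. Stationarity is not otherwise needed.

A \emph{forecaster} is a sequence of measurable functions $q_t(x\mid\X_{t-1})\ge0$ with $\int q_t(x\mid\X_{t-1})\,dx\le1$. As in coding theory, mass less than one is allowed; normalizing can only lower the loss $-\log q_t$. Write $Q_t=\prod_{s\le t}q_s(X_s\mid\X_{s-1})$, and let $L_U$ be the density of $\X_n$ under {\bf A1}. The regret and the minimax regret are
\[
\Reg(Q)=\sup_{U\in\mG}\mE_U\log\frac{L_U(\X_n)}{Q_n(\X_n)},\qquad
\cR=\inf_Q\Reg(Q).
\]
The infimum is over all forecasters, including those that depend on $T_1,\ldots,T_p$. The Haar mixture $\bar L=\int L_U\,dU$ has the same regret at every $U$, and it minimizes the Haar average of the regret. Therefore it is minimax, and
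\begin{equation}\label{eq:MI}
\cR=\mE\log\frac{L_U(\X_n)}{\bar L(\X_n)}
\end{equation}
is the mutual information between a Haar distributed $U$ and the data.

\subsection{Result for Gaussian processes}

Fix a dictionary of real positive definite $n\times n$ matrices $T^{(1)},\ldots,T^{(M)}$. For each $j\le p$, fix probability weights $\pi_{j1},\ldots,\pi_{jM}$. Let $\ell_{a,t}$ be the density of the first $t$ coordinates of a centered Gaussian vector with covariance $T^{(a)}$. Define $Q_0=1$ and
\begin{equation}\label{eq:Q}
Q_t=\inf_{\Lambda=\Lambda^*}\ e^{\tr\Lambda}\prod_{j=1}^p\int_{\mS}\sum_{a=1}^M\pi_{ja}\,\ell_{a,t}(u^*\X_t)\,e^{-u^*\Lambda u}\,\sigma(du).
\end{equation}
The logarithm of the objective is a convex function of the $p\times p$ matrix $\Lambda$. One has $\ell_{a,t}(u^*\X_t)=c_{a,t}\exp(-u^*H_{a,t}u)$, where $H_{a,t}\ge0$ is a linear combination of the matrices $X_sX_{s'}^*$. Let $\KL(T\,\|\,T')$ be the Kullback--Leibler divergence between centered Gaussian laws.

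\begin{thm}\label{thm:main}
For all $p\ge2$ and $n\ge1$, the following statements hold.
\begin{itemize}
\item[(a)] The ratios $q_t=Q_t/Q_{t-1}$ form a forecaster.
\item[(b)] Under {\bf A1},
\[
\Reg(Q)\le2\cR+\sum_{j=1}^p\min_{a\le M}\Big\{\KL(T_j\,\|\,T^{(a)})+\log\frac1{\pi_{ja}}\Big\}.
\]
In particular, if $T^{(j)}=T_j$ and $\pi_{jj}=1$ for all $j$, then $\Reg(Q)\le2\cR$.
\item[(c)] The number $\log Q_t$ can be computed to accuracy $\epsilon$ with a number of arithmetic operations that is polynomial in $p$, $n$, $M$, $\max_a\|H_{a,t}\|$ and $1/\epsilon$.
\end{itemize}
\end{thm}

The size of the benchmark is described next.

\begin{pro}\label{pro:R}
Suppose that {\bf A1} holds and that the eigenvalues of all $T_j$ lie in $[K^{-1},K]$. Then
\[
\frac\beta4\sum_{i,j=1}^p\log\Big(1+\frac{c_K}{p}\|T_i-T_j\|_F^2\Big)\le\cR\le\frac{\beta p^2}4\log\Big(1+\frac{K^2n}p\Big)+C_0p^2,
\]
where $c_K>0$ depends only on $K$, and $C_0$ is an absolute constant.
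\end{pro}

\subsection{Intuition}

The Haar mixture is hard to compute because orthogonality couples the columns of $U$. In \eqref{eq:Q}, the columns are replaced by independent random unit vectors with laws $\nu_1,\ldots,\nu_p$. They are required to form a frame only on average, in the sense that $\sum_j\int uu^*d\nu_j=I$. The matrix $\Lambda$ is the Lagrange multiplier for this constraint.

For nonorthogonal columns, the product $\prod_j\ell_{a_j,t}(u_j^*\X_t)$ is not a density, and its integral exceeds one. Part~(a) says that the infimum over $\Lambda$ compensates for this excess. The reason is that $\Lambda$ may move with the new observation and cancel the part of the score that all columns share. As for part~(b), $p$ free unit vectors have about twice as many degrees of freedom as an orthonormal basis. The inequality of \citet{BCLM} turns this count into an exact bound.

\subsection{Extension to linear processes with unknown coefficients}

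\begin{assu}
The process \eqref{eq:lp} satisfies the following conditions.
\begin{itemize}
\item[{\bf Z1}] The entries of the $Z_t$ are independent, with mean zero and variance one.
\item[{\bf A2}] $U^*\mathbf{A}_\ell U=\operatorname{diag}(f_\ell(\alpha_1),\ldots,f_\ell(\alpha_p))$, where $U\in\mG$ and $\alpha_1,\ldots,\alpha_p\in[0,1]^m$ are unknown. The $f_\ell$ are given real functions with $\sum_\ell\|f_\ell\|_\infty<\infty$.
\item[{\bf A3}] The function $\psi(\alpha,\theta)=|\sum_\ell f_\ell(\alpha)e^{\ic\ell\theta}|^2$ takes values in $[K^{-1},K]$ and is $K$-Lipschitz in $\alpha$.
\end{itemize}
\end{assu}

\noindent Let $T(\alpha)$ be the $n\times n$ Toeplitz matrix with symbol $\psi(\alpha,\cdot)$. Use as dictionary the matrices $T(\alpha)$ with $\alpha$ in the regular grid of $\lceil\sqrt n\,\rceil^m$ points, and take uniform weights. For any innovations, $L_U$ and $\cR$ refer to the Gaussian model with $T_j=T(\alpha_j)$. Thus $-\log L_U$ is the Gaussian score of the best linear predictor.

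\begin{thm}\label{thm:lp}
Suppose that {\bf Z1}, {\bf A2} and {\bf A3} hold. There is a constant $C=C(K,m)$ with the following properties.
\begin{itemize}
\item[(a)] For Gaussian innovations, $\Reg(Q)\le2\cR+Cp\log(n+1)$.
\item[(b)] For arbitrary innovations,
\[
\Reg(Q)\le\frac{\beta p^2}2\Big\{1+\log\Big(1+\frac{K^2n}p\Big)\Big\}+Cp\log(np).
\]
\item[(c)] Let $p,n\to\infty$ with $p/n\to c\in[0,\infty)$, and let the empirical distribution of the $\alpha_j$ converge to $F^{\mathcal A}$. Let $G$ be the law of the function $\psi(\alpha,\cdot)$ under $F^{\mathcal A}$. If $G$ is not a point mass, then the bound in (a) is $(2+o(1))\cR$. If $c=0$ and $G$ has no atoms, then
\[
\cR=\Big(\frac\beta4+o(1)\Big)p^2\log\frac np,
\]
and the bound in (b) is also $(2+o(1))\cR$.
\end{itemize}
\end{thm}

In the regime of \citet{WAP}, the excess loss per scalar observation is therefore $O((p/n)\log(n/p))$. The order of the process does not enter, and only second moments are needed.

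\subsection{The constant two}

For $h\in\mathbb{Z}$, let $\hat\Gamma_h=p^{-1}\sum X_sX_{s-h}^*$, where the sum is over $1\le s,s-h\le t$. A \emph{spectral forecaster} predicts $X_{t+1}$ by declaring that
\begin{equation}\label{eq:spec}
\Phi_0X_{t+1}+\Phi_1X_t+\cdots+\Phi_LX_{t+1-L}
\end{equation}
is standard Gaussian given $\X_t$. Here $L$ is arbitrary but fixed, and the $\Phi_\ell$ are noncommutative polynomials of degree at most $L$ in $(\hat\Gamma_h\colon|h|\le L)$. Their scalar coefficients are piecewise continuous functions of $t/p$, which may be tuned to the true spectra. This class contains all polynomial approximations to Yule--Walker, ridge and eigenvalue shrinkage predictors.

\begin{thm}\label{thm:lower}
Let $\delta>0$. There are $c\in(0,\delta)$ and a Gaussian MA($q$) process with $\mathbf{A}_0=I$, satisfying {\bf A2} and {\bf A3}, such that every spectral forecaster $Q$ has
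\[
\liminf\frac{\Reg(Q)}{\cR}\ge2-\delta\qquad\text{as } p,n\to\infty \text{ with } p/n\to c.
\]
\end{thm}

\begin{rem}\rm
The forecaster \eqref{eq:Q} is not itself of the form \eqref{eq:spec}. Theorem~\ref{thm:lower} is a lower bound of low-degree type, and it does not cover all polynomial-time algorithms.
\end{rem}

\subsection{Relaxation of the commutativity condition}

For complex data, commutativity can be dropped if the process is known up to a change of basis.
\begin{itemize}
\item[{\bf B1}] $\mF=\mathbb{C}$, and $U^*\X_n$ is a centered Gaussian array with a known nonsingular covariance, where $U\in\mG$ is unknown.
\end{itemize}
This allows arbitrary coefficient matrices in \eqref{eq:lp}, as long as the covariance is nonsingular. Define $L_U$, $\Reg$ and $\cR$ as before, and let $\ell_t$ be the density of $U^*\X_t$. Let $V$ be a centered Gaussian $p\times p$ matrix whose entries have the $p^2\times p^2$ covariance matrix $\cK$. Put
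\begin{equation}\label{eq:Q2}
\log Q_t=\max_{\cK}\big\{\mE_\cK\log\ell_t(V\X_t)+\log\det(p\cK)\ \colon\ \mE_\cK V^*V=\mE_\cK VV^*=I\big\}.
\end{equation}
The expectations are linear in $\cK$. Hence \eqref{eq:Q2} is a determinant maximization problem, which interior-point methods solve in polynomial time \citep{VBW}.

\begin{thm}\label{thm:nc}
Under {\bf B1}, the ratios $Q_t/Q_{t-1}$ defined by \eqref{eq:Q2} form a forecaster, and $\Reg(Q)\le2\cR$ for all $p\geq2$ and $n\geq1$.
\end{thm}

\section{Examples}
\label{sec:ex}

\begin{exa}\rm
For the AR(1) process $X_t=\mathbf{A}X_{t-1}+Z_t$ with $\mathbf{A}=\mathbf{A}^*$ and $\|\mathbf{A}\|\le a_0<1$, the dictionary is indexed by $O(\sqrt n)$ points $a\in[-a_0,a_0]$, and
\[
H_{a,t}=\frac\beta2\Big\{(1-a^2)X_1X_1^*+\sum_{s=2}^t(X_s-aX_{s-1})(X_s-aX_{s-1})^*\Big\}.
\]
Up to end terms, \eqref{eq:Q} depends only on the symmetrized sample autocovariances of lags zero and one. ARMA processes of fixed order, with roots bounded away from the unit circle, are covered by Theorem~\ref{thm:lp} in the same way.
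\end{exa}

\begin{exa}\rm
Theorem~\ref{thm:main} imposes no regularity on the $T_j$. It applies to components with long memory, unit roots or time-varying parameters. With diagonal $T_j$ it covers independent observations from several populations with common principal components.
\end{exa}

\section{Applications}
\label{sec:app}

A first application is to model diagnostics. Let $p_{0,t}$ be the positive density of $\X_t$ under a hypothesized model, for instance a given MA($q_0$) process. By Theorem~\ref{thm:main}(a), $Q_t/p_{0,t}$ is a nonnegative supermartingale under that model. Rejecting as soon as it exceeds $1/\delta$ gives a test of level at most $\delta$ for every $p$ and $n$, without simulation of critical values. Under an alternative as in Theorem~\ref{thm:lp}(a), the expected logarithm of the statistic is at least $\KL(L_U\,\|\,p_{0,n})-2\cR-Cp\log(n+1)$. No statistic of this form can achieve more than $\KL(L_U\,\|\,p_{0,n})-\cR$ for all $U$.

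A second application is to inference on the parameters of the Gaussian model. As in \citet{WRB}, the set of $(U,\alpha_1,\ldots,\alpha_p)$ whose likelihood is at least $\delta Q_n$ is a confidence set of level $1-\delta$. Membership can be decided by one evaluation of \eqref{eq:Q}.

Finally, future values can be simulated. Remark~\ref{rem:sde} gives a diffusion whose drift is computed by the same convex program and whose endpoint has a density at least $q_t$. This is a normalized forecaster that obeys all the upper bounds stated for \eqref{eq:Q}.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:p1}

\subsection{A Brascamp--Lieb inequality with a moving frame}

Regard $\mF^p$ as a real Euclidean space with $\langle x,y\rangle=\Re\,x^*y$. Let $\phi_v$ be the centered Gaussian density on $\mF$ whose real coordinates are independent with variance $v$. Let $\rho=(\rho_1,\ldots,\rho_p)$ be finite measures on the set of pairs $\omega=(u,a)\in\mS\times\{1,\ldots,M\}$. Assume that their $u$-marginals have positive continuous densities with respect to $\sigma$, and define
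\[
\cC(\rho)=\inf_{\Lambda=\Lambda^*}e^{\tr\Lambda}\prod_{j=1}^p\int e^{-u^*\Lambda u}\,d\rho_j .
\]
The logarithm of the objective is unchanged when a multiple of $I$ is added to $\Lambda$. On traceless matrices it tends to infinity with $\|\Lambda\|$. Its second derivative in a traceless direction $D\ne0$ is a sum of variances of $u^*Du$, and so is positive. There is thus a unique traceless minimizer. By the implicit function theorem, it depends smoothly on the parameters of any smooth tilt of $\rho$.

\begin{lemma}\label{lem:BL}
Let $m(\omega)\in\mF$ be continuous, let $v_1,\ldots,v_M>0$, and put $d\rho_j^x=\phi_{v_a}(u^*x-m(\omega))\,d\rho_j$. Then
\[
\int_{\mF^p}\cC(\rho^x)\,dx\le\cC(\rho).
\]
\end{lemma}

\begin{proof}
{\em Step 1:} Rescaling $x$, $m$ and $\sqrt{v_a}$ by a common factor does not change the integral. Assume therefore that $v_a<1$ for all $a$. Put
\[
r_\omega(y)=\frac{\phi_{v_a}(y-m(\omega))}{\phi_1(y)},\qquad
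w_\omega(s,x)=\int r_\omega\big(u^*x+\sqrt{1-s}\,z\big)\phi_1(z)\,dz,\qquad 0\le s\le1 .
\]
These functions are smooth and positive, with $w_\omega(0,0)=1$. They solve the backward heat equation, that is,
\begin{equation}\label{eq:heat}
\partial_s\log w+\tfrac12\Delta\log w+\tfrac12|\nabla\log w|^2=0 .
\end{equation}
Let $F(s,x)=\log\cC(w(s,x)\rho)$, a smooth function with $e^{F(0,0)}=\cC(\rho)$. The factor $\phi_1(u^*x)$ is absorbed by the substitution $\Lambda\mapsto\Lambda+xx^*/2$, which gives
\[
\cC(\rho^x)=(2\pi)^{-\beta p/2}e^{-|x|^2/2}e^{F(1,x)}.
\]
For a standard Brownian motion $B$ in $\mF^p$, the claim thus reads $\mE e^{F(1,B_1)}\le e^{F(0,0)}$. It suffices to prove
\begin{equation}\label{eq:super}
\partial_sF+\tfrac12\Delta F+\tfrac12|\nabla F|^2\le0 .
\end{equation}
Indeed, $e^{F(s,B_s)}$ is then a positive local supermartingale by It\^o's formula, and hence a supermartingale.

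{\em Step 2:} Fix $s_0\in(0,1)$ and $x_0$, and let $\Lambda_0$ be the minimizer at this point. Let $\mE_j$ denote expectation under the probability measure proportional to $w(s_0,x_0)e^{-u^*\Lambda_0u}\rho_j$. The first-order condition is
\begin{equation}\label{eq:frame}
\sum_{j=1}^p\mE_j[uu^*]=I .
\end{equation}
Put $g=\nabla\log w_\omega(s_0,x_0)$ and $\bar g=\sum_j\mE_jg$. Since $w_\omega$ depends on $x$ only through $u^*x$, one has $uu^*g=g$. Let the multiplier move with $x$ according to
\begin{equation}\label{eq:move}
\Lambda(x)=\Lambda_0+\tfrac12\{\bar g(x-x_0)^*+(x-x_0)\bar g^*\}.
\end{equation}
Then $\tr\Lambda(x)=\tr\Lambda_0+\langle\bar g,x-x_0\rangle$ and $u^*\Lambda(x)u=u^*\Lambda_0u+\langle uu^*\bar g,x-x_0\rangle$. The function
\[
\tilde F(s,x)=\tr\Lambda(x)+\sum_{j=1}^p\log\int w_\omega(s,x)\,e^{-u^*\Lambda(x)u}\,d\rho_j
\]
satisfies $\tilde F\ge F$, with equality at $(s_0,x_0)$. At this point the first derivatives of $F$ and $\tilde F$ agree, and $\Delta F\le\Delta\tilde F$.

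{\em Step 3:} Put $d=g-uu^*\bar g$. By \eqref{eq:frame} and $uu^*g=g$,
\[
\sum_j\mE_jd=0,\qquad\sum_j\mE_j|d|^2=\sum_j\mE_j|g|^2-|\bar g|^2 .
\]
Differentiating $\tilde F$ at $(s_0,x_0)$ and using \eqref{eq:heat} yields
\begin{align*}
\nabla\tilde F&=\bar g+\sum_j\mE_jd=\bar g,\\
\partial_s\tilde F&=-\tfrac12\sum_j\mE_j\big[\Delta\log w+|g|^2\big],\\
\Delta\tilde F&=\sum_j\big\{\mE_j\Delta\log w+\mE_j|d|^2-|\mE_jd|^2\big\}\le\sum_j\mE_j\big[\Delta\log w+|g|^2\big]-|\bar g|^2 .
\end{align*}
These three relations give \eqref{eq:super}.
\end{proof}

Apply the lemma to $\rho_j(du,a)=\pi_{ja}\ell_{a,t-1}(u^*\X_{t-1})\sigma(du)$. Take for $m(u,a)$ and $v_a$ the conditional mean and variance parameter of $u^*X_t$ given $u^*\X_{t-1}$ under $T^{(a)}$. Then $\cC(\rho^{X_t})=Q_t$ and $\cC(\rho)=Q_{t-1}$. For $t=1$ this uses $\cC(\sigma,\ldots,\sigma)=1$, which follows from Jensen's inequality. Part~(a) is proved.

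\begin{rem}\label{rem:sde}\rm
The drift $\nabla F=\bar g$ is smooth and has linear growth. Let $d\xi_s=\nabla F(s,\xi_s)\,ds+dB_s$ with $\xi_0=0$. By Girsanov's theorem and \eqref{eq:super}, the law of $\xi$ has density at least $e^{F(1,\xi_1)-F(0,0)}$ with respect to Wiener measure. In the units of Step~1, $\xi_1$ therefore has a density at least $q_t$.
\end{rem}

\subsection{Comparison with the Haar mixture}

Choose indices $a_1,\ldots,a_p$ with $\Pi=\prod_j\pi_{ja_j}>0$, and put $L'_U=\prod_j\ell_{a_j,n}(u_j^*\X_n)$. Let $\Lambda$ be the minimizer in \eqref{eq:Q} for $t=n$, and let $N_j$ be the $j$th integral there. The functions
\[
h_j(u)=N_j^{-1}\pi_{ja_j}\ell_{a_j,n}(u^*\X_n)\,e^{-u^*\Lambda u}
\]
satisfy $\int h_j\,d\sigma\le1$. For $U\in\mG$ one has $\sum_ju_j^*\Lambda u_j=\tr\Lambda$, so that $\prod_jh_j(u_j)=\Pi L'_U/Q_n$. Lemma~\ref{lem:col} gives, for every value of the data,
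\[
\int\big(\Pi L'_U/Q_n\big)^{1/2}\,dU\le1 .
\]
Let $U$ now be Haar distributed and $\X_n\sim L_U$. Inequality \eqref{eq:gibbs} with $f=\frac12\log(\Pi L'_U/Q_n)$ shows that
\[
\mE\log\frac{L'_U}{Q_n}\le2\cR+\log\frac1\Pi .
\]
Moreover, $\mE\log(L_U/L'_U)=\sum_j\KL(T_j\,\|\,T^{(a_j)})$. Since $Q_n$ is invariant under $\X_n\mapsto U\X_n$, its regret is the same at every $U$. Part~(b) follows.

\subsection{Computation}

Let $f(\Lambda)$ be the logarithm of the objective in \eqref{eq:Q}, restricted to traceless $\Lambda$, and let $h=\max_a\|H_{a,t}\|$. The second derivative of $f$ in direction $D$ is at most $p\|D\|_F^2$.

To bound the minimizer, note that after normalization each measure $\rho_j$ has a $u$-marginal at least $e^{-h}\sigma$. The smallest eigenvalue of $\Lambda$ is at most $-\|\Lambda\|/p$; let $e$ be a corresponding unit eigenvector. On the cap $\{1-|u^*e|^2\le1/(4p)\}$ one has $u^*\Lambda u\le-\|\Lambda\|/(2p)$. By Lemma~\ref{lem:sphere}(a),
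\[
f(\Lambda)-f(0)\ge\tfrac12\|\Lambda\|-ph-Cp^2\log(2p).
\]
The minimizer therefore has norm $O(ph+p^2\log p)$. Gradient descent from $0$ with step $1/p$ reaches accuracy $\epsilon$ in polynomially many steps, and its iterates stay polynomially bounded.

Each step requires $M$ integrals $\int e^{u^*Du}d\sigma$ and their derivatives in $D$. After a shift by a multiple of $I$, one may assume $D\ge0$. The series in Lemma~\ref{lem:sphere}(c) has nonnegative terms, and its $k$th term is at most $\|D\|^k/k!$. It can be truncated after $O(\|D\|+\log(1/\epsilon'))$ terms to obtain relative accuracy $\epsilon'$. The same holds for its derivatives in the eigenvalues of $D$, which give the gradient. This proves part~(c).\qed

\section{Proofs of Proposition \ref{pro:R} and Theorem \ref{thm:lp}}
\label{sec:p2}

\subsection{Size of the minimax regret}

Inequality \eqref{eq:gibbs} with $f=\frac12\log(L_U/\bar L)$, followed by Jensen's inequality, gives a bound of \citet{HO}:
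\[
\cR\ge-\mE\log\int(L_V/L_U)^{1/2}\,dV\ge-\log\int A(V)\,dV,\qquad A(V)=\int(L_IL_V)^{1/2}\,d\X_n .
\]
Let $\mathbf{T}_V=\sum_jv_jv_j^*\otimes T_j$ be the covariance of the data under $V$, and let $\lambda_r\in[K^{-2},K^2]$ be the eigenvalues of $\mathbf{T}_I^{-1}\mathbf{T}_V$. For some $c=c(K)>0$,
\[
-\log A(V)=\frac\beta2\sum_r\log\frac{1+\lambda_r}{2\sqrt{\lambda_r}}\ge c\|\mathbf{T}_I-\mathbf{T}_V\|_F^2=c\sum_{i,j}|V_{ij}|^2\|T_i-T_j\|_F^2 .
\]
The lower bound in Proposition~\ref{pro:R} now follows from Lemmas~\ref{lem:col} and~\ref{lem:sphere}(b).

For the upper bound, note that
\[
\KL(L_U\,\|\,L_V)=\frac\beta2\sum_{i\ne j}|u_i^*v_j|^2\{\tr(T_j^{-1}T_i)-n\}\le\frac\beta2K^2np\,\|U-V\|^2 .
\]
The Lie algebra of $\mG$ has dimension at most $\beta p^2/2$. The exponential map is $1$-Lipschitz in operator norm and maps the ball of radius $\pi$ onto the identity component. For $\delta\le1$, the group thus has a $\delta$-net with at most $2(3\pi/\delta)^{\beta p^2/2}$ points. The uniform mixture over this net, with $\delta^2=p/(p+K^2n)$, gives the upper bound.\qed

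\subsection{Gaussian innovations}

Each $\alpha_j$ is within $\sqrt{m/n}$ of a grid point $\alpha_j'$. By {\bf A3},
\begin{equation}\label{eq:grid}
\KL(T(\alpha_j)\,\|\,T(\alpha_j'))\le\frac\beta2\big\|T(\alpha_j)^{-1/2}\{T(\alpha_j)-T(\alpha_j')\}T(\alpha_j')^{-1/2}\big\|_F^2\le mK^4 .
\end{equation}
Since $\log M\le m\log(2\sqrt n)$, Theorem~\ref{thm:lp}(a) follows from Theorem~\ref{thm:main}(b).

For part~(c), let $c_h(\alpha)$ be the Fourier coefficients of $\psi(\alpha,\cdot)$, which are continuous in $\alpha$. For fixed $H$ and large $n$,
\[
\|T_i-T_j\|_F^2\ge\frac n2\sum_{|h|\le H}|c_h(\alpha_i)-c_h(\alpha_j)|^2 .
\]
Let $\gamma$ be the probability that two independent draws from $G$ differ, and let $\epsilon>0$. By weak convergence, there are $H$ and $\delta>0$ such that eventually $\|T_i-T_j\|_F^2\ge\delta n$ for at least $(\gamma-\epsilon)p^2$ pairs $(i,j)$. Hence
\[
\cR\ge\frac\beta4(\gamma-\epsilon)p^2\log(1+c_K\delta n/p).
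\]
If $\gamma>0$, then $p\log(np)=o(\cR)$. If $\gamma=1$ and $p/n\to0$, the last display matches the upper bound in Proposition~\ref{pro:R}. Part~(c) follows.

\subsection{Extension to non-Gaussian innovations}

Let $\delta=p/(p+K^2n)$, and let $\nu_j$ be $\sigma$ conditioned on $1-|u^*u_j|^2\le\delta$. By symmetry, $\int uu^*d\nu_j$ is a linear combination of $u_ju_j^*$ and $I$, with trace one and coefficients that do not depend on $j$. Therefore $\sum_j\int uu^*d\nu_j=I$. Let $a_j$ be the index of the grid point $\alpha'_j$. Apply Lemma~\ref{lem:gibbs} to each integral in \eqref{eq:Q}, keeping only the term $a=a_j$. The terms containing $\Lambda$ cancel, so that
\[
\log Q_n\ge\sum_{j=1}^p\Big\{\int\log\ell_{a_j,n}(u^*\X_n)\,d\nu_j-\KL(\nu_j\,\|\,\sigma)-\log M\Big\}.
\]
Apart from additive constants, the right-hand side and $\log L_U$ are quadratic in the data. Their expectations thus depend only on second moments. Under {\bf Z1} and {\bf A2}, the rows $u_i^*\X_n$ are uncorrelated with covariances $T_i$. Since $0\le\tr(T(\alpha'_j)^{-1}T_i)\le K^2n$,
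\[
\mE\Big[\log\ell_{a_j,n}(u_j^*\X_n)-\int\log\ell_{a_j,n}(u^*\X_n)\,d\nu_j\Big]\le\frac\beta2\delta K^2n\le\frac{\beta p}2 .
\]
Lemma~\ref{lem:sphere}(a) gives $\KL(\nu_j\,\|\,\sigma)\le(\beta p/2)\log(1/\delta)+\log(2p)$. Summing over $j$ and using \eqref{eq:grid} proves part~(b).\qed

\section{Proof of Theorem \ref{thm:lower}}
\label{sec:p3}

\subsection{The process}

The components will be of $k$ types, each having almost no power in its own frequency band. The parameters are chosen in the following order: $\kappa\in(0,1)$ close to one, then $k$ large, then $\epsilon$ small. The sample size satisfies $n/p\to\kappa k$.

By the Weierstrass theorem, there is an even trigonometric polynomial $\chi$ on $[-\pi,\pi]$ with $\epsilon\le\chi\le1$ such that
\[
\chi(\theta)\ge1-k^{-2}\ \text{ for }|\theta|\ge\frac\pi{2k},\qquad
\chi(\theta)\le2\epsilon\ \text{ for }|\theta|\le\Big(1-\frac1k\Big)\frac\pi{2k}.
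\]
For $a=1,\ldots,k$, put $\theta_a=\pi(a-\frac12)/k$ and
\[
\psi_a(\theta)=\chi(\theta-\theta_a)\chi(\theta+\theta_a),\qquad B_a=\{\theta\colon(a-1)\pi/k\le|\theta|<a\pi/k\}.
\]
With $\eta=1-2k^{-2}$, one has $\eta\epsilon\le\psi_a\le1$ everywhere and $\psi_a\ge\eta$ outside $B_a$. The number $\log s_0^2=(2\pi)^{-1}\int\log\psi_a$ does not depend on $a$, and
\begin{equation}\label{eq:s0}
-\log s_0^2\ge\frac1k\Big(1-\frac1k\Big)\log\frac1{2\epsilon}.
\end{equation}

Let a fraction $1/k+o(1)$ of the components have symbol $\psi_a$, and let $P_a$ be the projection onto these components. By the Fej\'er--Riesz theorem, each component is a real-coefficient invertible MA($q$) process with innovation variance $s_0^2$. Dividing the data by $s_0$ gives $\mathbf{A}_0=I$, and interpolating between the $k$ types gives {\bf A2} and {\bf A3}. Rescaling changes neither the regrets nor the class of spectral forecasters, so it is omitted below. Proposition~\ref{pro:R} yields
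\begin{equation}\label{eq:Rup}
\limsup p^{-2}\cR\le\frac\beta4\log\frac1\epsilon+C(k).
\end{equation}
Spectral forecasters are equivariant, so one may take $U=I$.

\subsection{Limit of the sample autocovariance matrices}

Let $t/p\to\gamma\in(0,\kappa k]$ and put $\mu(d\theta)=\gamma\,d\theta/2\pi$. The following is the Fock space form of the operator-valued limit of \citet{Shl}; see \citet{BB} for sample autocovariances.

Let $\mathcal F$ be the $L^2$ space of functions on the paths $(a_0,\theta_1,a_1,\ldots,\theta_m,a_m)$, $m\ge0$, with measure
\[
k^{-(m+1)}\prod_{i=1}^m\psi_{a_{i-1}}(\theta_i)\psi_{a_i}(\theta_i)\,\mu(d\theta_i).
\]
Let $\Omega$ be the indicator of the paths with $m=0$, and let $P_a$ act as multiplication by the indicator of $a_0=a$. For $\xi\in\mathcal F$ and a path $w$, put
\[
\xi_\theta(w)=\xi(w)+\frac1k\sum_a\psi_a(\theta)\,\xi(a,\theta,w).
\]
For a bounded function $\varphi$, define a bounded operator $Y(\varphi)$ by
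\begin{equation}\label{eq:Y}
\begin{split}
(Y(\varphi)\xi)(a)&=\int\varphi(\omega)\psi_a(\omega)\,\xi_\omega(a)\,\mu(d\omega),\\
(Y(\varphi)\xi)(a,\theta,w)&=\varphi(\theta)\xi_\theta(w)+\int\varphi(\omega)\psi_a(\omega)\,\xi_\omega(a,\theta,w)\,\mu(d\omega).
\end{split}
\end{equation}
Write $\tau(b)=\langle b\Omega,\Omega\rangle$ and $\|b\|_2=\|b\Omega\|$. Then the normalized trace of any polynomial in the $\hat\Gamma_h$ and $P_a$ converges in every $L^r$ to $\tau$ of the same polynomial in $Y_h=Y(e^{\ic h\theta})$ and $P_a$. In particular, $\tau$ is a trace.

To verify this, expand a word with $m$ factors $\hat\Gamma_h$ by Wick's formula. In a given pairing, each cycle of row indices contributes $p$ times an average over types. Each cycle of time indices contributes the trace of a product of banded Toeplitz matrices. This trace equals $t$ times the mean of the product of the symbols, up to $O(1)$. There are at most $m+1$ cycles, with equality exactly for the noncrossing pairings, in both the real and the complex case. The operators \eqref{eq:Y} compute the sum over noncrossing pairings: $\xi\mapsto\xi_\theta$ opens or closes a pair at the factor $\X_t^*$, and \eqref{eq:Y} does so at the factor $\X_t$. The same count for products of traces gives convergence in $L^r$.

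\subsection{Polynomials do not locate the eigenspaces}

\begin{lemma}\label{lem:cert}
There are $k_0$ and $D$, depending only on $\kappa$, such that for $k\ge k_0$, every $a$ and every polynomial $b$ in the $Y_h$,
\[
|\tau(P_ab)|\le\frac Dk\|b\|_2 .
\]
\end{lemma}

\begin{proof}
{\em Step 1:} A word is a finite sequence of frequencies. Call a function $\lambda$ on words finite if it is bounded and vanishes on all sufficiently long words. For bounded functions $g_1,\ldots,g_k$, define
\[
(\cT_g\lambda)(a_0,\theta_1,\ldots,\theta_m,a_m)=\sum_{r_0,\ldots,r_m\ge0}\int\lambda(\omega^0,\theta_1,\omega^1,\ldots,\theta_m,\omega^m)\prod_{i=0}^mg_{a_i}^{\otimes r_i}(\omega^i)\,\mu^{\otimes r_i}(d\omega^i),
\]
where $\omega^i$ is a word of length $r_i$ inserted into the $i$th gap.

It is claimed that $b\Omega=\cT_\psi\lambda$ for some finite $\lambda$. For $b=1$, take the indicator of the empty word. If $\xi=\cT_\psi\lambda$, then $\xi_\theta=\cT_\psi\lambda_\theta$, where, for a word $z$,
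\[
\lambda_\theta(z)=\lambda(z)+\frac1k\sum_a\psi_a(\theta)\sum_{r\ge0}\int\lambda(\omega,\theta,z)\,\psi_a^{\otimes r}(\omega)\,\mu^{\otimes r}(d\omega).
\]
Define $\lambda'(\theta,z)=\varphi(\theta)\lambda_\theta(z)$, and let $\lambda'$ vanish on the empty word. Separating the terms with $r_0=0$ and $r_0\ge1$ shows that $\cT_\psi\lambda'=Y(\varphi)\xi$. The claim follows by induction and linearity.

Now put $g_a=\psi_a-1$. Expand the tensor powers of $1+g_a$, and integrate out the letters that carry the factor $1$. This gives $b\Omega=\cT_g\lambda$ for another finite $\lambda$, which is fixed from now on.

{\em Step 2:} Norms below are in $L^2$ of the powers of $\mu$. Fix $\rho\in(\sqrt\kappa,1)$. One has $|g_a|\le1$ on $B_a$, $|g_a|\le2k^{-2}$ elsewhere, and $\mu(B_a)\le\kappa$. For large $k$ it follows that $\|g_a\|\le\rho$, and that $|\langle g_a,g_{a'}\rangle|\le\rho^2/k$ for $a\ne a'$. For any set $J$ of at least $k-2$ types and any $r\ge1$, therefore,
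\begin{equation}\label{eq:small}
\Big\|\frac1{|J|}\sum_{a\in J}g_a^{\otimes r}\Big\|\le\rho^r\sqrt{3/k}.
\end{equation}

For a word $(\theta_1,\ldots,\theta_m)$ and $0\le i\le m$, let $J_i$ be the set of types whose band contains neither of the (at most two) letters adjacent to the $i$th gap. For $\cI\subset\{0,\ldots,m\}$, define $\lambda_{m,\cI}(\theta_1,\ldots,\theta_m)$ by the formula for $\cT_g\lambda$ with two changes. For $i\in\cI$, average over $a_i\in J_i$. For $i\notin\cI$, keep only $r_i=0$. Thus $\lambda_{m,\emptyset}$ is the restriction of $\lambda$ to words of length $m$.

If $\cI$ contains all gaps, then $\lambda_{m,\cI}$ is an average of $b\Omega$ over paths on which all weights $\psi$ are at least $\eta$. Jensen's inequality gives
\begin{equation}\label{eq:full}
\|\lambda_{m,\{0,\ldots,m\}}\|\le s^{m+1}\|b\|_2,\qquad s=\eta^{-1}\sqrt{k/(k-2)} .
\end{equation}

{\em Step 3:} Let $i\notin\cI$. The difference $\lambda_{m,\cI\cup\{i\}}-\lambda_{m,\cI}$ consists of the terms in which $r\ge1$ letters are inserted into gap $i$. Such an insertion does not change the letters adjacent to any other gap. The $r$th term is therefore $\lambda_{m+r,\cI_r}$ integrated against the function in \eqref{eq:small}, where $\cI_r$ is $\cI$ relabeled. By the Cauchy--Schwarz inequality,
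\begin{equation}\label{eq:rec}
\|\lambda_{m,\cI}\|\le\|\lambda_{m,\cI\cup\{i\}}\|+\sqrt{3/k}\sum_{r\ge1}\rho^r\|\lambda_{m+r,\cI_r}\| .
\end{equation}
Put $R=\rho^{-1/2}>1$. Since $s\to1$ as $k\to\infty$ and $\rho R<1$, for large $k$ one has
\[
s/R+\sqrt{3/k}\sum_{r\ge1}(\rho R)^r\le1 .
\]
Together with \eqref{eq:full} and \eqref{eq:rec}, this proves
\[
\|\lambda_{m,\cI}\|\le s^{|\cI|}R^{m+1-|\cI|}\|b\|_2
\]
by downward induction on $m$ and, for fixed $m$, on $|\cI|$. The induction starts because $\lambda$ is finite. Finally,
\[
k|\tau(P_ab)|=|(\cT_g\lambda)(a)|\le\sum_{r\ge0}\rho^r\|\lambda_{r,\emptyset}\|\le\frac R{1-\rho R}\|b\|_2 .\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

Let $V_t$ be the vector \eqref{eq:spec}. The expected one-step regret at time $t+1$ is nonnegative and equals
\[
\Delta_t=\frac\beta2\Big\{\mE|V_t|^2-\mE\log\det(\Phi_0^*\Phi_0)-p-\sum_j\log v_{j,t}\Big\},
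\]
where the true prediction variances $v_{j,t}$ converge to $s_0^2$. Let $t/p\to\gamma\in(0,\kappa k)$, where $\gamma$ is a continuity point of the coefficients.

{\em Step 1:} The matrices $\Phi_\ell$ depend on the most recent observations, and this dependence is removed first. Let $\Gamma'_h$ be computed from $\X_{t-g}$, where $g=(L+1)(q+L)+2q+1$. Then $\hat\Gamma_h-\Gamma'_h$ is a sum of boundedly many terms $p^{-1}X_sX_{s'}^*$ with $s,s'\le t$ and $|s-s'|\le L$. All of $\|\hat\Gamma_h\|$, $\|\Gamma_h'\|$ and $|X_s|/\sqrt p$ are bounded in every $L^r$.

Let $P$ be a polynomial and $j>t-g+2q$, and consider $p^{-1}X_{s'}^*P(\Gamma')X_j$. If $|s'-j|>q$, then $X_j$ is independent of $(X_{s'},\Gamma')$, and this quantity tends to zero. Otherwise $(X_{s'},X_j)$ is independent of $\Gamma'$, and it tends to a constant. Both limits hold in every $L^r$. Up to an error $o(\sqrt p)$ in every $L^r$, the vector $\hat\Gamma_hP(\Gamma')X_j$ therefore equals $\Gamma'_hP(\Gamma')X_j$ plus a deterministic linear combination of the $X_s$ with $s\le t$ and $|s-j|\le q+L$. Iterating at most $L$ times gives
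\[
V_t=\sum_{0\le j\le g-q}\Psi_j(\Gamma')X_{t+1-j}+o(\sqrt p),
\]
where the $\Psi_j$ are fixed polynomials, $\Psi_0$ is the limit of $\Phi_0$, and the vectors $X_{t+1-j}$ are jointly independent of $\Gamma'$. The matrices $\Gamma'_h$ have the same limit as the $\hat\Gamma_h$. Put
\[
\Psi(\theta)=\sum_j\Psi_je^{-\ic j\theta},\qquad b_\theta=\Psi(\theta)^*\Psi(\theta),\qquad\psi(\theta)=\sum_a\psi_a(\theta)P_a .
\]
Then $p^{-1}\mE|V_t|^2\to(2\pi)^{-1}\int\tau(b_\theta\psi(\theta))\,d\theta$.

The function $z\mapsto\log|\det(\Phi_0+\sum_{j\ge1}\Psi_j(\hat\Gamma)z^j)|$ is subharmonic, so its value at zero is at most its mean over the unit circle. Convergence of moments, upper semicontinuity of the logarithm and Fatou's lemma then give
\[
\limsup p^{-1}\mE\log\det(\Phi_0^*\Phi_0)\le\frac1{2\pi}\int\tau(\log b_\theta)\,d\theta .
\]
Consequently,
\begin{equation}\label{eq:one}
\liminf\frac{2\Delta_t}{\beta p}\ge\frac1{2\pi}\int\big\{\tau(b_\theta\psi(\theta))-\tau(\log b_\theta)-1\big\}\,d\theta-\log s_0^2 .
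\end{equation}

{\em Step 2:} Let $\theta\in B_a$, so that $\psi(\theta)\ge\eta(1-P_a+\epsilon P_a)$. Let $e$ be the conditional expectation of $P_a$ onto the commutative von Neumann algebra generated by $b_\theta$. Then $0\le e\le1$ and $\tau(e)=1/k$. Polynomials in $b_\theta$ are dense in $L^2$ of this algebra, so Lemma~\ref{lem:cert} gives $\tau(e^2)\le D^2/k^2$.

Now use $xy-\log y-1\ge\log x$, together with $\log(1-x)\ge-2x$ for $0\le x\le1/2$ and $\tau(1_{\{e>1/2\}})\le4D^2/k^2$. The integrand in \eqref{eq:one} is at least
\[
\log\eta+\tau\big(\log(1-e+\epsilon e)\big)\ge\log\eta-\frac2k-\frac{4D^2}{k^2}\log\frac1\epsilon .
\]
Insert this bound and \eqref{eq:s0} into \eqref{eq:one}. Since $\Delta_t\ge0$, Fatou's lemma in $\gamma\in(0,\kappa k)$ yields
\[
\liminf p^{-2}\Reg(Q)\ge\frac{\beta\kappa}2\Big(1-\frac{1+4D^2}k\Big)\log\frac1\epsilon-C(k).
\]
As $\epsilon\to0$, the ratio of this bound to \eqref{eq:Rup} tends to $2\kappa\{1-(1+4D^2)/k\}$. Suitable choices of $\kappa$, $k$ and $\epsilon$ make the ratio exceed $2-\delta$, with $c=1/(\kappa k)<\delta$. None of these choices depends on the forecaster.\qed

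\section{Proof of Theorem \ref{thm:nc}}
\label{sec:p4}

Let $\gamma_p$ be the law of a matrix with independent complex Gaussian entries of variance $1/p$. The constraints in \eqref{eq:Q2} force $\tr\cK=p$, so $-\log\det(p\cK)$ is the divergence of the law of $V$ from $\gamma_p$. In particular, $Q_0=1$. The feasible set is compact and contains $I/p$, and the objective is strictly concave. The maximizer is therefore positive definite and depends smoothly on the Hermitian form $V\mapsto\log\ell_t(V\X_t)$. Lagrange multipliers and Lemma~\ref{lem:gibbs} give
\begin{equation}\label{eq:dual}
Q_t=\min_{\Lambda,\Lambda'}\int\ell_t(V\X_t)\exp\{-\tr\Lambda(V^*V-I)-\tr\Lambda'(VV^*-I)\}\,\gamma_p(dV).
\end{equation}
At the minimum, the normalized integrand is the optimal Gaussian law $\nu$.

{\em Step 1:} The proof of Lemma~\ref{lem:BL} is repeated. The ratio $\ell_t(V\X_t)/\ell_{t-1}(V\X_{t-1})$ is a Gaussian density with a fixed covariance, evaluated at $VX_t-m(V)$, where $m$ is complex linear. Rescale so that this covariance is strictly below that of the standard Gaussian law on $\mathbb{R}^{2p}$. Divide by the standard density at $y=Vx$, which is absorbed into $\Lambda$ as before. Then solve the backward heat equation in $y\in\mathbb{C}^p$.

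The solution is $\exp\zeta_s(y,m)$, where $\zeta_s$ is a constant plus a Hermitian form in $(y,m)$, and $\zeta_0(0,m)=0$. Let $e^{F(s,x)}$ be the value of \eqref{eq:dual} with $\ell_t(V\X_t)$ replaced by $\ell_{t-1}(V\X_{t-1})\exp\zeta_s(Vx,m(V))$. It again suffices to prove \eqref{eq:super}.

At $(s_0,x_0)$, let $\mE$ refer to the optimal Gaussian law. Put $g=\nabla_y\zeta_{s_0}(Vx_0,m(V))$, which is complex linear in $V$, and $\bar g=\mE V^*g$. Keep $\Lambda'$ fixed and move $\Lambda$ by \eqref{eq:move}. The resulting upper bound $\tilde F$ is finite near $(s_0,x_0)$. Put $\tilde g=g-V\bar g$. The constraint $\mE V^*V=I$ gives
\[
\mE V^*\tilde g=0,\qquad\mE|\tilde g|^2=\mE|g|^2-|\bar g|^2 .
\]
Wick's formula for circular Gaussian variables and the constraint $\mE VV^*=I$ give
\[
\mE|V^*\tilde g|^2=|\mE V^*\tilde g|^2+\mE|\tilde g|^2=\mE|\tilde g|^2,\qquad
\mE\Delta_x\zeta=\Delta_y\zeta .
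\]
It follows that
\[
\nabla\tilde F=\bar g,\qquad\partial_s\tilde F=-\tfrac12\big(\Delta_y\zeta+\mE|g|^2\big),\qquad\Delta\tilde F=\Delta_y\zeta+\mE|g|^2-|\bar g|^2 .
\]
This proves \eqref{eq:super}, so the ratios $Q_t/Q_{t-1}$ form a forecaster.

{\em Step 2:} Take $t=n$. At the unitary matrix $V=U^*$ the multiplier terms in \eqref{eq:dual} vanish. Hence
\[
\log\frac{L_U}{Q_n}=\log\frac{d\nu}{d\gamma_p}(V)=-\log\det(p\cK)-\langle V,\cK^{-1}V\rangle+p^2 .
\]
Let $\mu$ be the posterior law of $V$ under the Haar prior, and put $R=p\,\mE_\mu[\operatorname{vec}V(\operatorname{vec}V)^*]$. The posterior mean of the last display is
\[
-\log\det(p\cK)-\tr\{(p\cK)^{-1}R\}+p^2\le-\log\det R .
\]
By Lemma~\ref{lem:logdet}, this is at most $2\KL(\mu\,\|\,dU)$, whose expectation is $2\cR$ by \eqref{eq:MI}. Since $Q_n$ is invariant under $\X_n\mapsto U\X_n$, the proof is complete.\qed

\appendix
\section{Technical lemmas}

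\begin{lemma}[Gibbs inequality]\label{lem:gibbs}
For probability measures $\nu$ and $\rho$, one has $\int f\,d\nu\le\KL(\nu\,\|\,\rho)+\log\int e^f\,d\rho$.
\end{lemma}

\noindent Let $U$ be Haar distributed and $\X_n\sim L_U$. Applying the lemma to the posterior law of $U$ and using \eqref{eq:MI} gives
\begin{equation}\label{eq:gibbs}
\mE f(U,\X_n)\le\cR+\mE\log\int e^{f(V,\X_n)}\,dV .
\end{equation}

\begin{lemma}[\citealp{BCLM}]\label{lem:col}
For positive continuous functions $h_1,\ldots,h_p$ on $\mS$,
\[
\int_\mG\prod_{j=1}^ph_j(u_j)^{1/2}\,dU\le\prod_{j=1}^p\Big(\int h_j\,d\sigma\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The argument is recalled in order to cover both groups. Changing the sign of one column reduces the orthogonal case to $SO(p)$. Let $f_j$ be the logarithm of the heat flow of $U\mapsto h_j(u_j)$ at time $s$. It remains a function of $u_j$, because the flow commutes with right translations. With $\Phi=\exp(\frac12\sum_jf_j)$, integration by parts gives
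\[
\frac d{ds}\int\Phi\,dU=\int\Phi\Big\{\frac12\sum_j|\nabla f_j|^2-\frac14\Big|\sum_j\nabla f_j\Big|^2\Big\}dU .
\]
Each element of the standard orthonormal basis of the Lie algebra moves at most two columns. Hence $|\sum_j\nabla f_j|^2\le2\sum_j|\nabla f_j|^2$, and the derivative is nonnegative. Let $s\to\infty$.
\end{proof}

\begin{lemma}\label{lem:sphere}
Let $u\sim\sigma$ have coordinates $u_{(1)},\ldots,u_{(p)}$, let $N=\beta p/2$, and let $\lambda_1,\ldots,\lambda_p\ge0$.
\begin{itemize}
\item[(a)] For $0<\delta\le1$, $\sigma(1-|u_{(1)}|^2\le\delta)\ge\delta^N/(2p)$.
\item[(b)] $\mE\exp(-\sum_i\lambda_i|u_{(i)}|^2)\le\prod_i(1+\lambda_i/N)^{-\beta/2}$.
\item[(c)] $\mE\exp(\sum_i\lambda_i|u_{(i)}|^2)=\sum_{k\ge0}c_k\Gamma(N)/\Gamma(N+k)$, where $\sum_kc_kz^k=\prod_i(1-\lambda_iz)^{-\beta/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
The variable $1-|u_{(1)}|^2$ has the beta law with parameters $a=\beta(p-1)/2$ and $\beta/2$. The probability in (a) is thus at least $\delta^a/\{aB(a,\beta/2)\}$, and $aB(a,\beta/2)\le2p$. If $G\sim\mathrm{Gamma}(N)$ is independent of $u$, then the $G|u_{(i)}|^2$ are independent $\mathrm{Gamma}(\beta/2)$ variables. Comparing moments gives (c). Comparing Laplace transforms gives $\mE(1+\sum_iz_i|u_{(i)}|^2)^{-N}=\prod_i(1+z_i)^{-\beta/2}$. Now (b) follows from $e^{-Nx}\le(1+x)^{-N}$.
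\end{proof}

\begin{lemma}\label{lem:logdet}
Let $\mu$ have a smooth positive density on $U(p)$, and let $R=p\,\mE_\mu[\operatorname{vec}V(\operatorname{vec}V)^*]$. Then $-\log\det R\le2\KL(\mu\,\|\,dU)$.
\end{lemma}

\begin{proof}
Use the metric induced by the Frobenius norm, and let $\mu_s$ solve $\partial_s\mu_s=\Delta\mu_s$ with $\mu_0=\mu$. For an orthonormal basis $(A)$ of the Lie algebra, $\sum_A[A,[A,B]]=-2pB+2(\tr B)I$. For every Hermitian operator $N$ on $p\times p$ matrices, the function $f(V)=\langle V,NV\rangle$ therefore satisfies
\[
\Delta f=-2pf+2\tr N .
\]
It follows that $R_s=I+e^{-2ps}(R-I)$. With $D_s=\tr R_s^{-1}-p^2\ge0$, this gives $\frac d{ds}(-\log\det R_s)=-2pD_s$.

Take $N=R_s^{-1}-I$. Since $\tr R_s=p^2$, one has, under $\mu_s$,
\[
\mE f=0,\qquad\mE\Delta f=2D_s,\qquad\mE|\nabla f|^2\le4\,\mE\|NV\|_F^2=4D_s/p .
\]
Integration by parts and the Cauchy--Schwarz inequality give $\mE|\nabla\log\mu_s|^2\ge pD_s$. Hence $\frac d{ds}\KL(\mu_s\,\|\,dU)\le-pD_s$. Both $\KL(\mu_s\,\|\,dU)$ and $\log\det R_s$ tend to zero as $s\to\infty$, and integration over $s$ completes the proof.
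\end{proof}

\end{document}
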